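\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A tangent line proof of a sharpened triangle inequality]{A tangent line
proof of the sharpened triangle inequality for $N$ functions in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Carlen--Frank--Lieb inequality for $N$ functions in $L^p$, and its
reverse for $1<p<2$, in a few lines, using only the tangent line inequality for
powers. A separate argument gives the optimal exponent for all $N\geq3$ and $p>2$.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

The graph of $a\mapsto a^\alpha$ lies above its tangent lines if $\alpha>1$ and
below them if $0<\alpha<1$. That is, for $a\geq0$ and $b>0$,
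\begin{equation}\label{tangent}
b^{\alpha-1}(a-b)\leq\frac{a^\alpha-b^\alpha}{\alpha}\quad\text{if }\alpha>1,
\qquad\text{and the reverse holds if }0<\alpha<1.
\end{equation}
The purpose of this note is to show that the sharpened triangle inequality of
Carlen, Frank and Lieb \cite{CFL} follows directly from \eqref{tangent}, once the
points of tangency are well chosen.

Let $p>1$ and $N\geq2$, and let $f_1,\dots,f_N$ be non-negative measurable
functions on an arbitrary measure space. Throughout,
\[
S:=\sum_{j=1}^Nf_j,\qquad G:=\binom N2^{-1}\sum_{i<j}f_if_j,\qquad
A:=\sum_{j=1}^N\int f_j^p,
\]
so that
\begin{equation}\label{square}
S^2=\sum_{j=1}^Nf_j^2+N(N-1)G.
\end{equation}
The integral $\int S^p$ lies between $A$ and $N^{p-1}A$. If $A$ is $0$ or
$\infty$ there is nothing more to say, so we assume $0<A<\infty$. The overlap of
the functions is measured in \cite{CFL} by
\begin{equation}\label{gamma}
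\boxed{\ \Gamma:=\frac NA\int G^{p/2}.\ }
\end{equation}
Since $G\leq(S/N)^2$, we have $NG^{p/2}\leq\sum_jf_j^p$ pointwise, and hence
$0\leq\Gamma\leq1$. The value $0$ corresponds to disjointly supported functions
and the value $1$ to identical ones. The following is \cite[Theorem 1.1]{CFL}.

\begin{theorem}[Carlen--Frank--Lieb]\label{main}
Let $N\geq2$ and
\[
r=r(N,p):=\frac{2N}{2N+(p-2)(2N-1)}.
\]
If $p>2$, then
\begin{equation}\label{mainin}
\boxed{\ \Big\|\sum_{j=1}^Nf_j\Big\|_p^p\leq
\big[1+(N-1)\Gamma^{r}\big]^{p-1}\sum_{j=1}^N\|f_j\|_p^p.\ }
\end{equation}
If $1<p<2$, then \eqref{mainin} holds with the inequality reversed.
\end{theorem}

The exponent $r$ is positive for all $p>1$, and we shall use it in the form
\begin{equation}\label{rform}
\frac1r=\frac p2+\Big(\frac p2-1\Big)\Big(1-\frac1N\Big).
\end{equation}

The idea is to build the constant we are aiming at, $K=1+(N-1)\Gamma^r$, into the
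identity \eqref{square}. For $p>2$, the tangent line inequality then bounds $S^p$
pointwise by a weighted average of two functions, neither of which has integral
larger than the right side of \eqref{mainin}. The proof takes three displayed
formulas, and the same three formulas cover $1<p<2$.

\begin{remark}
The largest exponent that can replace $r(N,p)$ in \eqref{mainin} for $N\geq3$
and $p>2$ was left open in \cite{CFL}. It was found in \cite{CDIMW} for $N=3$,
$p\geq3$. In Section~\ref{sharp} we determine it for all $N\geq3$ and $p>2$.
Nothing in that section is needed for Theorem~\ref{main}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}
If $\Gamma=0$, then $f_if_j=0$ almost everywhere for $i\neq j$, and both sides of
\eqref{mainin} equal $A$. Otherwise put
\[
t:=\Gamma^r,\qquad K:=1+(N-1)t,\qquad H:=NKG/t.
\]
Since $(K-1)H=KN(N-1)G$, the identity \eqref{square}, multiplied by $K$, reads
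\begin{equation}\label{one}
0=\sum_{j=1}^Nf_j\,(Kf_j-S)+(K-1)(H-S^2).
\end{equation}
Let $p>2$. Where $S>0$, multiply \eqref{one} by $S^{p-2}$ and apply
\eqref{tangent} to each term, with $(a,b,\alpha)=(Kf_j,S,p-1)$ in the sum and
$(a,b,\alpha)=(H,S^2,p/2)$ in the last term. This gives
\begin{equation}\label{two}
0\leq\frac1{p-1}\Big(K^{p-1}\sum_{j=1}^Nf_j^p-S^p\Big)
+\frac{2(K-1)}p\big(H^{p/2}-S^p\big),
\end{equation}
which is also true where $S=0$. Next, \eqref{tangent} with
$(a,b,\alpha)=(t,1,1-\frac1N)$ says that $Nt^{1-1/N}\leq K$. Since
$\int G^{p/2}=t^{1/r}A/N$, it follows from \eqref{rform} that
\begin{equation}\label{three}
\int H^{p/2}=K^{p/2}\big(Nt^{1-1/N}\big)^{p/2-1}A\leq K^{p-1}A.
\end{equation}
Integrating \eqref{two} and using \eqref{three}, we find that a positive multiple
of $K^{p-1}A-\int S^p$ is non-negative. This is \eqref{mainin}.

If $1<p<2$, then $p-1$ and $p/2$ lie in $(0,1)$. Hence \eqref{two} and
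\eqref{three} are both reversed, and so is the conclusion.
\end{proof}

\section{Sharpness of the Exponent}\label{sharp}

The proof above identifies the cases of equality in Theorem~\ref{main}. Since
\eqref{three} is strict for $0<t<1$, equality holds only for disjointly supported
functions and for identical ones. The proof also explains the value of $r$. The
factor $1-\frac1N$ in \eqref{rform} is the smallest $\theta$ for which
$Nt^\theta\leq1+(N-1)t$ on $(0,1]$, as one sees by comparing slopes at $t=1$.

To go further takes more work. It was shown in \cite{CFL} that for $N\geq3$ and
$p>2$ the exponent in \eqref{mainin} cannot exceed
\[
\beta=\beta(N,p):=\frac{\ln(N-1)-\ln(N-2)}
{(\frac p2-1)\ln N+\ln(N-1)-\frac p2\ln(N-2)}.
\]

\begin{theorem}[Optimal Exponent]\label{optimal}
For all $N\geq3$ and $p>2$, inequality \eqref{mainin} holds with $\beta(N,p)$ in
place of $r$, and $\beta(N,p)$ is the largest number with this property.
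\end{theorem}

\begin{proof}
Put $n:=N-1$ and
\[
c:=1-\frac{\ln(N/n)}{\ln(n/(n-1))},\qquad
h(s):=c\ln(Ns)+(1-c)\ln\frac{N(1-s)}n\quad(0<s<1).
\]
Then $1/\beta=p-1-\frac{p-2}2c$ and $h(1/N)=h(1/n)=0$. Since
$h'(s)=\frac{c-s}{s(1-s)}$, the number $c$ is the mean of $s$ over
$[\frac1N,\frac1n]\subset(0,\frac12]$ with respect to the decreasing weight
$\frac1{s(1-s)}$. Therefore
\begin{equation}\label{cbound}
0<c\leq\frac12\Big(\frac1N+\frac1n\Big)\leq\frac5{4N}\leq\frac5{12}.
\end{equation}
In particular $h$ is concave, so $h\leq0$ on $[\frac1n,1)$. On
$[\frac1N,\frac1n]$ we have
$-h''\leq cN^2+4(1-c)\leq\frac5{12}N^2+\frac73\leq\frac34N^2$, and hence
\begin{equation}\label{hbound}
h(s)\leq\frac{3N^2}8\Big(s-\frac1N\Big)\Big(\frac1n-s\Big)
\qquad\text{for }\frac1N\leq s\leq\frac1n.
\end{equation}

\smallskip
\noindent\emph{Step 1: Reduction to numbers.} This step is
\cite[Theorem 1.2]{CDIMW}, and we include its proof. The function
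$\Phi(\gamma):=(1+n\gamma^\beta)^{p-1}$ is increasing, and it is concave on
$[0,1]$ because, by \eqref{cbound},
\[
\frac{\gamma\Phi''(\gamma)}{\Phi'(\gamma)}
=\beta-1+\beta(p-2)\frac{n\gamma^\beta}{1+n\gamma^\beta}
\leq\beta(p-2)\Big(\frac c2-\frac1N\Big)<0\qquad(0<\gamma\leq1).
\]
By Jensen's inequality for the probability density $A^{-1}\sum_jf_j^p$, it
suffices to prove, at each point where $S>0$, that
\begin{equation}\label{numbers}
S^p\leq\Phi\Big(\frac{NG^{p/2}}{\sum_jf_j^p}\Big)\sum_jf_j^p.
\end{equation}
By homogeneity, we may take the $f_j$ to be numbers $x_j\geq0$ with
$\sum_jx_j=1$.

\smallskip
\noindent\emph{Step 2: Reduction to a gap between two means.} Let
\[
Q:=\sum_jx_j^2,\qquad u:=\Big(\sum_jx_j^p\Big)^{1/(p-1)}.
\]
These are the power means of orders $1$ and $p-1$ of the $x_j$, taken with
weights $x_j$. If $Q=1$, then \eqref{numbers} is an equality. Otherwise
$\frac1N\leq Q\leq u<1$. Since $G=\frac{1-Q}{Nn}$, inequality \eqref{numbers} is
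equivalent to $\Psi(u)\geq0$, where
\[
\Psi(s):=\frac p2\ln\frac{N(1-Q)}n-(p-1)\ln(Ns)-\frac1\beta\ln\frac{1-s}{ns}.
\]
We have $\Psi(Q)=-\frac{p-2}2h(Q)$. For $Q\leq s<1$ we have $c\leq\frac54s$ and
$1-s\leq\frac nN$, so
\[
s\Psi'(s)=\frac{(p-1)s-\frac{p-2}2c}{1-s}
\geq\frac Nn\cdot\frac{3p+2}8\,s\geq\frac{3pN}{8n}\,Q.
\]
Dividing by $s$ and integrating from $Q$ to $u$, we obtain
\[
\Psi(u)\geq\frac{3pN}{8n}\,Q\ln\frac uQ-\frac{p-2}2\,h(Q).
\]
This proves \eqref{numbers} when $h(Q)\leq0$. There remains the range
$\frac1N<Q<\frac1n$, where by \eqref{hbound} it is enough to show that
\begin{equation}\label{gap}
Q\ln\frac uQ\geq\frac{p-2}p\cdot\frac{Nn}2
\Big(Q-\frac1N\Big)\Big(\frac1n-Q\Big).
\end{equation}

\smallskip
\noindent\emph{Step 3: Proof of \eqref{gap}.} Choose $a\in(0,1)$ with
$Q=(n+a^2)/(n+a)^2$, and put $\sigma:=n+a$ and $z_j:=\sigma x_j$. Then
$(z_1,\dots,z_N)$ and $(a,1,\dots,1)$ have the same sum and the same sum of
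squares. The Cauchy--Schwarz inequality for the $z_i$ with $i\neq j$ gives
$(\sigma-z_j)^2\leq n(n+a^2-z_j^2)$, which is equivalent to
$a\leq z_j\leq2\sigma/N-a$.

Let $q$ be the quadratic polynomial that agrees with $z^p$ at $z=a$ and is
tangent to it at $z=1$. For $z\geq a$, the remainder formula for Hermite
interpolation gives $z^p-q(z)=\binom p3\xi^{p-3}(z-a)(z-1)^2\geq0$ with some
$\xi>0$. Hence
\begin{equation}\label{hermite}
\sum_jz_j^p\geq\sum_jq(z_j)=q(a)+nq(1)=a^p+n.
\end{equation}

Let $Z$ be a random variable equal to $a$ with probability $a/\sigma$ and to $1$
with probability $n/\sigma$. Its mean is $\sigma Q$ and its variance is
$V:=na(1-a)^2/\sigma^2$. Inequality \eqref{hermite} says that
$(\sigma u)^{p-1}\geq\E Z^{p-1}$. Thus
\[
(p-1)\ln\frac uQ\geq\psi(p-1),\qquad\text{where}\quad
\psi(m):=\ln\E Z^m-m\ln\E Z.
\]
For $1\leq m\leq2$ we have $(\E Z)^m\leq\E Z^m\leq1$, and
$z^m-\binom m2z^2$ is convex on $(0,1]$. Therefore
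\[
\psi(m)\geq\E Z^m-(\E Z)^m\geq\frac{m(m-1)}2\,V.
\]
For $m\geq2$ we get $\psi(m)\geq(m-1)\psi(2)\geq(m-1)V$, since $\psi$ is convex
and $\psi(1)=0$. In both cases $\psi(m)\geq\frac{m(m-1)}{m+1}V$, and so
$\ln(u/Q)\geq\frac{p-2}pV$. On the other hand, since $Q\geq n/\sigma^2$,
\[
\Big(Q-\frac1N\Big)\Big(\frac1n-Q\Big)
=\frac{n(1-a)^2}{N\sigma^2}\cdot\frac{2na-(n-1)a^2}{n\sigma^2}
\leq\frac{2V}{N\sigma^2}\leq\frac{2QV}{Nn}.
\]
These two bounds give \eqref{gap}, and with it \eqref{numbers}.

\smallskip
\noindent\emph{Step 4: Optimality.} Following \cite{CFL}, consider the values
$(0,\frac1n,\dots,\frac1n)$, here on a one-point space. Then $u=Q=\frac1n$ and
$\Psi(u)=0$, so \eqref{mainin} is an equality for the exponent $\beta$. Since
$0<\Gamma<1$, it fails for every larger exponent.
\end{proof}

\section{Related Results}

The subject begins with Carbery \cite{C}, who asked for forms of the triangle
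inequality that take the overlap of the functions into account. For $N=2$,
Carlen, Frank, Ivanisvili and Lieb \cite{CFIL} proved \eqref{mainin} with the
optimal exponent $2/p$. Ivanisvili and Mooney \cite{IM} then found the best
possible function of $\Gamma$ by computing a concave envelope. Neither of these
two-function results is reproved here.

The closest earlier work is \cite{CFL}, which contains the only previous proof of
Theorem~\ref{main} for general $N$ that we know of. That proof changes the
measure and the functions so that $S=1$ on a probability space. It applies
Jensen's inequality once and H\"older's inequality twice (for $p<2$, the reverse
H\"older inequality with a negative exponent), and arrives at a nonlinear
inequality in one parameter. It then finds the range of that parameter, changes
variables, and rearranges the inequality in several stages until it becomes
$1+Nx\leq(1-\frac N{N-1}x)^{1-N}$.

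Section~\ref{proof} draws on the same underlying convexity. The use of
\eqref{square} comes from \cite{CFL}, and the two tangent lines in \eqref{two}
are pointwise counterparts of the H\"older and Jensen steps there. The bound
$Nt^{1-1/N}\leq K$ is the arithmetic--geometric mean inequality, and is
equivalent to the inequality in $x$ just quoted. Linearizing before integrating
is itself a classical device, familiar from the proof of H\"older's inequality
via Young's. What is new is to linearize at the scale set by the desired constant
$K$, through \eqref{one}. The resulting bound \eqref{two} is linear in $S^p$,
$\sum_jf_j^p$ and $G^{p/2}$, and its integral gives the theorem at once. No
change of measure and no integral inequality is needed, and the nonlinear
one-parameter inequality, whose treatment takes up about half of the original
proof, never arises.

Aghajani and Kinnunen \cite{AK} also start from a pointwise bound, of the form
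$S^p\leq\sum_jf_j^p+C_pS^{p-2}\sum_{i<j}f_if_j$, which they follow with
H\"older's inequality. They obtain a different estimate, with a constant
independent of $N$. Carbery's question on bounds in terms of the matrix of
pairwise overlaps is answered in \cite{CDIMW,CIMW}.

The case $N=3$, $p\geq3$ of Theorem~\ref{optimal} is due to Chen, de Dios Pont,
Ivanisvili, Madrid and Wang \cite{CDIMW}. After the reduction in Step~1, they use
the theorem of \cite{CFIL} and a long analysis of sign changes, which by their
estimate involved some thirty polynomial inequalities. Steps 2 and 3 replace both
of these. The tools in Step~3 are classical. The bound $z_j\geq a$ is the
Laguerre--Samuelson inequality \cite{S}. Inequality \eqref{hermite} is a case of
the equal variable theorem \cite{Ci}, obtained here by the interpolation method
of Chebyshev and Markov. Bounding a difference of means by a variance is in the
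spirit of Cartwright and Field \cite{CF}.

\end{document}
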